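\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf OPTIMAL BOUNDS ON THE SUPERCOOLING\\ OF THE QUARK-GLUON PLASMA}\\[24pt]
{\bf ABSTRACT}
\end{center}
We determine how far a quark-gluon (QG) plasma must supercool before a front can turn it into a given superheated hadronic gas. The minimum is found exactly over all equations of state whose sound velocity is bounded below and whose isentropes are convex above the transition. Any baryon density, any hadronic admixture, and both space-like and time-like fronts are allowed. Deflagrations are excluded. For every other front except a strong detonation, the optimal bound is independent of the latent heat and of the admixture. A second optimal bound includes strong detonations and gives the exact latent heat above which supercooling is unavoidable. A third applies to gradual hadronisation in any geometry and needs no equation of state for the intermediate stages.

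\section{Introduction}
Bili\'c \cite{bilic}, reporting on joint work \cite{bcso,bcrs}, fixed a hadronic state with $T=200$ MeV and solved the junction conditions numerically for the plasma ahead of a sharp front. With $T_c\simeq150$ MeV the plasma came out strongly supercooled. A pion admixture weakened the effect and eventually led to a deflagration. The calculation used particular equations of state and space-like fronts, and took the adiabatic front to give the highest plasma temperature.

Cs\"org\H{o} and Csernai \cite{cc} and Gorenstein et al.\ \cite{gor} studied fronts with a time-like normal \cite{csernai}. For the baryon-free bag model, limiting temperatures are known for a simultaneous transition with admixture \cite{cc}, and for light-like and Jouguet detonations \cite{ikkl}. Recent work maps the restrictions from entropy production for given families of equations of state \cite{mateos,barni}, also with a conserved charge \cite{bea,hvv}. In these treatments the metastable plasma branch is an input, although little is known about it.

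Here we maximise over the plasma equation of state as well as over the front and the admixture. To our knowledge this problem has not been solved before. The answer depends on the hadronic gas through three numbers only, and the bag-model fronts of \cite{cc,ikkl} appear as special cases of the extremal ones. We use the standard variables and convexity arguments of shock theory \cite{thorne}. The idea of extremising over equations of state with a bounded sound velocity is borrowed from neutron-star physics \cite{kk,gkm}.

\section{Equation of State}
Let $n>0$ be the baryon density and put
\[
w=\epsilon+P,\qquad \sigma=s/n,\qquad h=w/n=\mu+\sigma T,\qquad X=h^2/w .
\]
Further conserved charges are included through $\mu=\mu_B+\sum_i\mu_in_i/n$, since the ratios $n_i/n$ change neither in the flow nor across a front. For baryon-free matter we set $\mu=0$ and let $n$ count passive markers. Along an isentrope $dP=n\,dh$, so that
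\begin{equation}\label{isen}
d(h^2)=2X\,dP,\qquad \frac{d\ln w}{d\ln h}=1+\frac1{c_s^2},\qquad
\frac{dX}{dP}=-\frac{X^2}{h^2}\Big(\frac1{c_s^2}-1\Big).
\end{equation}

The two phases have pressures $P_Q(T,\mu)$ and $P_H(T,\mu)$. We take both to be convex (thermodynamically stable), including their metastable parts, with $0<c_s<1$. The matter ahead of the front is a mixture at common $T$ and $\mu$,
\begin{equation}\label{mix}
P=(1-f)P_Q+fP_H,\qquad 0\le f<1,
\end{equation}
with the same weights for $\epsilon$, $s$ and $n$. Its state carries the index $q$, and the given hadronic state carries the index $h$.

Let $h_Q(P)$ and $h_H(P)$ refer to the isentropes $\sigma=\sigma_h$ of the pure phases. We call the hadronic state \emph{superheated} if, for some $P_c<P_h$,
\begin{equation}\label{super}
h_Q(P_c)=h_H(P_c)\equiv h_c,\qquad h_Q(P)<h_H(P)\quad\mbox{for } P_c<P\le P_h .
\end{equation}
At $\mu=0$ this is the usual condition $T_h>T_c$. The three hadronic numbers we need are
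\begin{equation}
x=\frac{h_h}{h_c}>1,\qquad a=\frac{P_h-P_c}{w_h},\qquad k_J=\frac1{c_{s,h}^2}-1 .
\end{equation}
Since $n$ grows along the isentrope, $P_h-P_c<n_h(h_h-h_c)$. Hence $x(1-a)>1$.

Convexity gives, for any state $A$ of either phase,
\begin{equation}\label{tangent}
P(T,\mu)\ge P_A+n_A(\mu+\sigma_AT-h_A).
\end{equation}
Consider a mixture with pressure $P\in[P_c,P_h]$ and $\sigma\le\sigma_h$. Apply (\ref{tangent}) to each phase, with $A$ the state $(P,\sigma_h)$ of that phase, and add with the weights (\ref{mix}). The pressures cancel, leaving
\[
0\ge(1-f)\,n_Q\,[\mu+\sigma_hT-h_Q(P)]+f\,n_H\,[\mu+\sigma_hT-h_H(P)] .
\]
The mixture has $h\le\mu+\sigma_hT$, so (\ref{super}) yields
\begin{equation}\label{lemma}
h\le h_H(P),\qquad\mbox{strictly if } P>P_c .
\end{equation}
This one inequality accounts for admixture, baryon density and entropy production.

By the \emph{upstream isentrope} we mean the isentrope through the state $q$ at fixed $f$. We assume that it extends to the pressures $P_c$ and $P_h$, and label its state at $P_c$ by the index $0$. The supercooling is measured by
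\begin{equation}
t=h_q/h_0 .
\end{equation}
At $\mu=0$ we have $t=T_q/T_c$ and $x=T_h/T_c$. In the bag model $t=T_q/T_0$ at any density. In general $t<1$ gives $T_q/T_0\le t^g$ if $d\ln T/d\ln h\ge g>0$ on the isentrope. By (\ref{tangent}), the pure plasma at $(P_c,\sigma_h)$ already has $P_H\ge P_Q$, so the crossing point (\ref{super}) lies on or beyond the phase boundary.

We admit all equations of state with the following two properties.
\begin{itemize}
\item[(A)] For $P_q\le P\le P_c$ the upstream isentrope has $c_s^2\ge1/(\nu-1)$, with a given $\nu>2$.
\item[(B)] For $P\ge P_c$ the function $X(P)$ is convex on the upstream isentrope, and $X_H(P)$ is strictly convex on the hadronic one. At pressure $P_h$ the upstream isentrope has energy density at least $\epsilon_h$.
\end{itemize}
Condition (B) says that both media are normal fluids above the transition and that the plasma is the denser one. The bag model with massless particles satisfies both conditions with $\nu=4$, for all $f$ and $\mu$.

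For $t<1$, condition (A) and (\ref{isen}) give $w_0(h/h_0)^\nu\le w\le w_q(h/h_q)^\nu$ between $h_q$ and $h_0$. Integrating $dP=w\,d\ln h$ we find
\begin{equation}\label{soft}
w_q\ge w_0t^\nu,\qquad
w_0\frac{1-t^\nu}{\nu}\le P_c-P_q\le b\,w_q,\qquad b\equiv\frac{t^{-\nu}-1}{\nu}.
\end{equation}

\section{Relativistic Combustion}
The junction conditions are local, so the front may have any shape. Normalise its normal $N$ by $u_h\cdot N=1$, in the metric $(+,-,-,-)$. Then
\[
N^2=-k,\qquad k=v_h^{-2}-1\ge-1,
\]
where $v_h$ is the speed of the front relative to the hadrons. Time-like fronts have $k<0$, and $k=-1$ is a simultaneous transition. Define
\[
z=\frac{h_q}{h_h},\qquad \omega=\frac{w_q}{w_h},\qquad
\rho=\frac{X_q}{X_h}=\frac{z^2}{\omega},\qquad \delta=\frac{P_h-P_q}{w_h}.
\]
Baryon conservation gives $n_q\,u_q\cdot N=n_h$, and the second law becomes $\sigma_q\le\sigma_h$. Energy-momentum conservation reads
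\begin{equation}\label{junction}
z\,u_q=u_h-\delta\,N .
\end{equation}
Squaring this equation, and contracting it with $N$, we obtain
\begin{equation}\label{kin}
z^2=1-2\delta-k\delta^2,\qquad \rho=1+k\delta .
\end{equation}
It follows that
\begin{equation}\label{taub}
1-z^2=(1+\rho)\,\delta,\qquad \rho^2=1+k(1-z^2).
\end{equation}
The first relation is the Taub adiabat \cite{thorne}. Contracting (\ref{junction}) with $u_h$ gives $z\le1-\delta$. For $\delta>0$ we also have $\rho\ge1-\delta$, and therefore
\begin{equation}\label{real}
\omega\le z\le1-\delta\le\rho .
\end{equation}
Conversely, let two states satisfy the Taub adiabat with $0<z<1$ and $\rho\ge z$. Then (\ref{taub}) defines a $k\ge-1$ and (\ref{junction}) a future-directed unit vector $u_q$, so a front joins them.

A \emph{strong detonation} is a front with $\delta>0$ and $v_h<c_{s,h}$, that is, $k>k_J$.

\subsection*{Necessity of supercooling}
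Along the upstream isentrope consider
\[
F(P)=h^2(P)-h_h^2+[X(P)+X_h](P_h-P).
\]
The Taub adiabat says $F(P_q)=0$. By (\ref{lemma}), $F(P_h)<0$, and together with (B) this gives $X(P_h)<X_h$. For $P\ge P_c$, convexity implies
\begin{equation}\label{mono}
F'(P)=X(P)+X'(P)(P_h-P)-X_h\le X(P_h)-X_h<0 .
\end{equation}
Thus $F$ has no zero at $P\ge P_h$, and every front has $\delta>0$.

Suppose that $w_0\ge r\,w_h$, which amounts to a lower bound on the latent heat of the mixture. Since $h_0\le h_c$ by (\ref{lemma}),
\[
F(P_c)/h_h^2\le x^{-2}(1+a/r)-1+a .
\]
The right side is negative when
\begin{equation}\label{r0}
r>r_0\equiv\frac{a}{x^2(1-a)-1}.
\end{equation}
In that case (\ref{mono}) forces $P_q<P_c$, so $t<1$. Note that $x(1-a)>1$ implies $0<r_0<1/x$.

If the front is not a strong detonation, no condition on $w_0$ is needed. By (B), $X_H$ lies above its tangent at $P_h$,
\begin{equation}\label{line}
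X_H(P)>X_h[1+k_J(P_h-P)/w_h],\qquad P_c\le P<P_h .
\end{equation}
If $P_q\ge P_c$, integration from $P_q$ to $P_h$ would give
\[
h_H^2(P_q)<h_h^2(1-2\delta-k_J\delta^2)\le h_q^2,
\]
contradicting (\ref{lemma}). So again $t<1$. Integrating from $P_c$ instead gives
\begin{equation}\label{star}
x^{-2}<1-2a-k_Ja^2 .
\end{equation}

\subsection*{Amount of supercooling}
Let $t<1$ and put $\zeta=t/x$. From (\ref{lemma}) and (\ref{soft}),
\begin{equation}\label{two}
z\le\zeta<1,\qquad \delta\le a+b\,\omega .
\end{equation}
At fixed $k$, equations (\ref{kin}) and (\ref{real}) give
\[
\frac{\partial z^2}{\partial\delta}=-2\rho<0,\qquad
\frac{\partial\omega}{\partial\delta}=-2-\frac{kz^2}{\rho^2}\le-1 .
\]
Lower $\delta$ in these formulae, keeping $t$ and $k$ fixed, until $z$ reaches $\zeta$. This raises $\omega$ and so preserves the second inequality in (\ref{two}). With $\bar\rho=[1+k(1-\zeta^2)]^{1/2}\ge\zeta$ we obtain $G(t,\bar\rho)\ge0$, where
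\begin{equation}\label{G}
G(t,\rho)=(1+\rho)\Big(a+\frac{b\,\zeta^2}{\rho}\Big)-(1-\zeta^2).
\end{equation}
There are two upper limits on $\bar\rho$:
\begin{align*}
\bar\rho&\le\rho_J(t)\equiv[1+k_J(1-\zeta^2)]^{1/2} &&\mbox{if } k\le k_J,\\
\bar\rho&\le\rho_r(t)\equiv\zeta^2/(r\,t^\nu) &&\mbox{if } w_0\ge r\,w_h .
\end{align*}
The second follows from $\zeta^2/\bar\rho\ge\omega\ge r\,t^\nu$. Now $G$ is convex in $\rho$. It must therefore be non-negative either at $\rho=\zeta$ or at the upper limit.

At the lower end,
\[
G(t,\zeta)=\frac{1+\zeta}{x}\,[\psi(t)-x(1-a)],\qquad
\psi(t)=\frac{(\nu-1)t+t^{1-\nu}}{\nu}.
\]
The function $\psi$ decreases from $\infty$ to $1$ on $(0,1]$. So $G(t,\zeta)\ge0$ means $t\le t_\infty$, where $t_\infty<1$ solves
\begin{equation}\label{tinf}
\psi(t_\infty)=x(1-a).
\end{equation}
For the upper ends we define
\begin{align}
t_J&=\max\{t\le1:\ G(t,\rho_J(t))\ge0\},\label{tJ}\\
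t_r&=\max\{t\le1:\ G(t,\rho_r(t))\ge0,\ \rho_r(t)\ge\zeta\}.
\end{align}
Both sets contain all small $t$. Inequality (\ref{star}) gives $t_J<1$, and (\ref{r0}) gives $t_r<1$.

Finally, inserting (\ref{soft}) into $\omega+\delta\le1$ gives $r[1+(\nu-1)t^\nu]\le\nu(1-a)$. This requires $r<\nu(1-a)$ and
\begin{equation}\label{te}
t\le t_e\equiv\left[\frac{\nu(1-a)-r}{(\nu-1)\,r}\right]^{1/\nu}.
\end{equation}
The value $t_e$ decreases with $r$ and equals $t_\infty$ at $r_\infty\equiv t_\infty^{1-\nu}/x>r_0$. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Let the hadronic state be superheated and let (A) and (B) hold. For any baryon density and any admixture:
\begin{itemize}
\item[(i)] Every front has $P_q<P_h$. In particular there is no deflagration.
\item[(ii)] Every front other than a strong detonation has $t\le\max(t_\infty,t_J)<1$.
\item[(iii)] If $w_0\ge r\,w_h$, every front has
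\[
t\le\begin{cases}\max(t_\infty,t_r), & r_0<r\le r_\infty,\\
t_e, & r_\infty\le r<\nu(1-a),\end{cases}
\]
and there is no front for $r\ge\nu(1-a)$.
\end{itemize}}

\subsection*{Optimality}
We now attain each bound with a pure plasma, leaving the hadronic gas unchanged. Choose $r'>0$ and put
\[
X_0=\frac{h_c^2}{r'w_h},\qquad \theta=\frac{X_0}{X_H(P_c)} .
\]
Define an isentrope $P=\Pi(h)$ as follows. Below $P_c$ it has constant sound velocity, as in \cite{lm}:
\[
\Pi(h)=P_c+\frac{r'w_h}{\nu}\left[(h/h_c)^\nu-1\right].
\]
On $[P_c,P_h]$ it has $X=\theta X_H(P)$, continued beyond $P_h$ as a positive, decreasing, convex function. Then $\Pi$ is increasing and convex, so
\[
P_Q(T,\mu)=\Pi\Big(\sqrt{(T^2+\xi^2\mu^2)(\sigma_h^2+\xi^{-2})}\,\Big)
\]
is convex for any $\xi>0$. For baryon-free matter take $P_Q=\Pi(\sigma_hT)$.

The isentropes are the rays $T=\xi^2\sigma\mu$. They all have the same $w(P)$, and on them
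\[
h=\lambda\,h_Q(P),\qquad \lambda^2=\frac{1+\xi^2\sigma^2}{1+\xi^2\sigma_h^2}.
\]
Any $\lambda\in(0,1]$ occurs with $\sigma\le\sigma_h$ if $\xi$ is large enough. Provided $\theta<1$, conditions (\ref{super}), (A) and (B) all hold. In particular
\[
w(P_h)=\frac{h_c^2+\theta(h_h^2-h_c^2)}{\theta X_h}\ge w_h .
\]
The condition $\theta<1$ is met whenever $r'\ge r_0$, because then
\[
(X_0+X_h)(P_h-P_c)\le h_h^2-h_c^2<[X_H(P_c)+X_h](P_h-P_c).
\]
The last step uses the strict convexity of $X_H$.

A state of this plasma with $t\le1$ has $\omega=r't^\nu$, $\delta=a+b\omega$ and $z=\lambda\zeta$. For $\lambda=1$ the Taub adiabat is $G=0$. Every zero $(t,\rho)$ of $G$ with $\rho\ge\zeta$ is thus an adiabatic front, with $r'=\zeta^2/(\rho t^\nu)$. There are five cases.
\begin{enumerate}
\item The value $t_\infty$ is attained with $\rho=\zeta$ and $r'=r_\infty$.
\item If $t_r>t_\infty$, then $\rho_r(t_r)>\zeta$, since $G(t_r,\zeta)<0$. Maximality of $t_r$ then forces $G=0$, and $t_r$ is attained with $r'=r$.
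\item For $r\ge r_\infty$ take $r'=r$, $t=t_e$ and $\lambda=x\,r\,t_e^{\nu-1}=\psi(t_\infty)/\psi(t_e)\le1$. Then $z=\omega=1-\delta$, which is a front with $k=-1$.
\item For $r'=r_0$, the point $t=1$, $\rho=1/(r_0x^2)>\zeta$ is a zero of $G$. This is a front with no supercooling.
\item For $t_J$ take $\rho=\rho_J$, and assume that the hadrons also obey $c_{s,h}^2\ge1/(\nu-1)$, so that $k_J\le\nu-2$. The state $q$ lies on the tangent line in (\ref{line}). Wherever the plasma isentrope meets this line at $P\le P_c$, we have $X>X_h$ and $h<h_h$. By (\ref{isen}), $X$ falls faster there on the isentrope than on the line. The isentrope therefore stays below the line on $(P_q,P_c]$, which gives $\theta<1$.
\end{enumerate}

\noindent
{\bf Result 2.} {\it The bounds in (iii) are attained, and $r_0$ cannot be lowered. The bound in (ii) is attained whenever $c_{s,h}^2\ge1/(\nu-1)$.}

\medskip
For $r>r_\infty$ the extremal front of case 3 has $\lambda<1$ and produces entropy. The rule that the warmest plasma belongs to an adiabatic front \cite{bilic,bcrs} thus fails at large latent heat once time-like fronts are admitted.

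\subsection*{Examples}
For hadrons with constant $c_s^2=1/(\nu-1)$ we have $a=(1-x^{-\nu})/\nu$ and $k_J=\nu-2$. Equation (\ref{tinf}) becomes $\psi(t_\infty)=\psi(x)$, and the condition in (\ref{tJ}) becomes
\[
x^\nu\le\frac{\nu-2}{\nu-1}\;\frac{\zeta^{2-\nu}-\rho_J}{(\rho_J-1)^2}.
\]
For $\nu=4$ both conditions factorise, and (ii) takes the form
\begin{equation}\label{bag}
3\,(xt)^2\le\max\Big\{\,2+\sqrt{3-2\zeta^2}\,,\ 1+\zeta+\zeta^{-1}\Big\},\qquad\zeta=t/x .
\end{equation}
Take $\mu=0$, $T_c=150$ MeV and $T_h=200$ MeV. For $\nu=4$ one finds $t_\infty\simeq0.785$ and $t_J\simeq0.811$, so $T_q\le122$ MeV. For much softer matter, with $c_s^2=1/7$ and $\nu=8$, one finds $t_\infty\simeq0.831$ and $t_J\simeq0.822$, so $T_q\le125$ MeV. Neither bound involves $f$ or the latent heat.

In the bag model with a ratio $37/3$ of degrees of freedom, $r=[1+\frac{34}{3}(1-f)]/x^4$. At $x=4/3$ the threshold is $r_0x^4=400/351$. Even a strong detonation therefore needs supercooling unless $f$ exceeds $0.98$.

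The admixture in \cite{bilic,bcrs} is a pion gas, which differs from the hadronic phase of that model. Our results apply to such a mixture if it is treated as the plasma, with its own crossing point (\ref{super}). By (i), a deflagration can appear only if the hadrons are no longer superheated with respect to that mixture, or if stability or (B) fails.

\section{Gradual Hadronisation}
We now drop (A) and the restriction to one front. Of (B) we keep only the convexity of $X_H$. Follow a fluid element with a conserved baryon current and $T^{\mu\nu}=wu^\mu u^\nu-Pg^{\mu\nu}$, $w>0$. No relation between $P$, $\epsilon$ and $n$ is imposed, so $P$ may include bulk viscosity and any nucleation kinetics.

The element starts in a state (\ref{mix}) with pressure $P_c$, $\sigma\le\sigma_h$ and $w_0\le R\,w_h$, where $R\ge1$. It passes through smooth flow and finitely many fronts, and ends in the superheated hadronic state. We require that $X$ never decreases, except possibly in a final detonation that is not strong. This allows adiabatic expansion with $c_s^2\le1$, including mixed-phase and spinodal regions, as well as deflagrations and compressive time-like fronts. Some such restriction is needed, since ordinary hadrons can be superheated by compressing them.

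In smooth flow $d\epsilon=h\,dn$, so $d(h^2)=2X\,dP$. Across a front the Taub adiabat is the integral of the same relation along the straight chord in the $(P,X)$ plane. Let $p\le P_c$ be the lowest pressure reached. Let 1 be the state just before the final detonation, or the final state if there is none. Integration by parts gives
\[
h_1^2-h_0^2=2\big[X(P-p)\big]_0^1-2\int(P-p)\,dX\le2X_1(P_1-p)-2X_0(P_c-p).
\]
Put $D=(P_h-p)/w_h\ge a$. Insert (\ref{kin}) for state 1, with $0\le\delta\le D$ and $0\le k\le k_J$:
\begin{equation}\label{hist}
\frac{h_0^2}{h_h^2}\Big[1-\frac{2(P_c-p)}{w_0}\Big]
\ge1-2D-k(2\delta D-\delta^2)\ge1-2D-k_JD^2 .
\end{equation}
Define the concave quadratic
\[
Q(D)=1-2D-k_JD^2-x^{-2}\,[1-2(D-a)/R] .
\]
It is positive at $D=a$ by (\ref{star}), and negative at $D=a+R/2$ because $R\ge1$. Let $D_*$ be its unique root between these points. If $D<a+R/2$, then (\ref{hist}) with $h_0\le h_c$ gives $Q(D)\le0$. In either case $D\ge D_*$.

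To attain this bound, start at $h_0=h_c$ and $w_0=R\,w_h$. Lower the pressure to $P_h-D_*w_h$ at constant $X$, which corresponds to $c_s=1$. Then let $X$ grow to $X_h(1+k_JD_*)$ at constant pressure, which corresponds to $c_s=0$. This is an increase because $Q'(D_*)<0$. The equation $Q(D_*)=0$ is now (\ref{kin}) with $k=k_J$, so a Jouguet detonation leads to the hadronic state.

\medskip\noindent
{\bf Result 3.} {\it In every such history the pressure falls at least to $P_h-D_*w_h$, which lies below $P_c$. The bound is attained.}

\medskip
For the extremal history $t^2=1-2(D_*-a)/R$. With the bag values above and $f=0$ this gives $t\simeq0.996$. The same history is a single front ahead of which the plasma has a limiting equation of state with $0\le c_s\le1$. Hence a condition like (A) cannot be omitted from Result 1.

\section{Conclusions}
We have replaced the model calculation of \cite{bilic} by optimal bounds for a whole class of equations of state, at any baryon density. Strong supercooling follows from a lower bound on the sound velocity of the metastable plasma. Unless the front is a strong detonation, no admixture of the hadronic phase can raise the plasma above the bound (ii). Without a lower bound on the sound velocity, some supercooling is still necessary in all the histories of Section 4, but it can be below one per cent.

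The bounds describe what the conservation laws and the second law permit. They do not decide which front the microscopic dynamics selects. They also presuppose two distinct phases. Since the QCD transition at small $\mu_B$ is a crossover \cite{aoki}, they apply to a first-order transition at high baryon density, if one exists, and to first-order transitions in other relativistic plasmas.

\end{document}
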